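\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{Periodic Solutions of a Forced Relativistic Pendulum via an Explicit Descent Map}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Mar\`o's theorem: for each admissible winding number, the forced relativistic pendulum has two geometrically different periodic solutions, and one of its periodic solutions is unstable. The proof rests on a map, defined by two quadratures, which lowers the action of every curve that is not a solution. It uses no fixed point theorem, index theory or critical point theory.
\end{abstract}

\section{Introduction and statement of the main results}

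The subject of this note is the equation
\begin{equation}\label{eq}
\frac{d}{dt}\Bigl(\frac{\dot x}{\sqrt{1-\dot x^2}}\Bigr)+a\sin x=f(t),
\end{equation}
with $a>0$ and $f$ locally integrable, $T$-periodic and such that $\int_0^Tf=0$. We understand it as the system
\begin{equation}\label{sys}
\dot x=\varphi(p),\qquad \dot p=f(t)-a\sin x,\qquad\text{where }\varphi(p)=\frac{p}{\sqrt{1+p^2}},
\end{equation}
with $x$ of class $C^1$ and $p$ locally absolutely continuous. Solutions are classical when $f$ is continuous. The right-hand side is globally Lipschitz in $(x,p)$, so solutions are global, are determined by their initial data and depend continuously on them.

A solution is \emph{$T$-periodic with winding number $N\in\Z$} if $x(t+T)=x(t)+2\pi N$ for all $t$. Two solutions are \emph{geometrically different} if their difference is not a constant multiple of $2\pi$. Since $|\dot x|<1$, the winding number must satisfy
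\begin{equation}\label{adm}
|2\pi N|<T.
\end{equation}

For $N=0$, Brezis and Mawhin \cite{BM} obtained one solution by minimizing the action, and Bereanu and Torres \cite{BT} obtained a second one from Szulkin's nonsmooth critical point theory. The full statement is due to Mar\`o \cite[Theorem 1]{M1}.

\begin{teo}\label{main}
If $N\in\Z$ satisfies \eqref{adm}, then \eqref{eq} has at least two geometrically different $T$-periodic solutions with winding number $N$. At least one of the solutions with this period and winding number is unstable in the sense of Lyapunov.
\end{teo}

Mar\`o derives the multiplicity from a version of the Poincar\'e--Birkhoff theorem for a non-invariant annulus. His proof of instability combines a theorem of Ortega on the index of stable fixed points, the local structure of analytic sets and the Poincar\'e--Hopf formula. Other proofs of multiplicity use a generalized Poincar\'e--Birkhoff theorem (Fonda and Toader \cite{FT}), or a reduction to a non-singular problem followed by classical critical point theory (Jebelean, Mawhin and \c{S}erban \cite{JMS}). For recent work on relativistic actions, based on the Ekeland--Lasry regularization and a gradient flow, see \cite{GL}. The instability of periodic minimizers of regular Lagrangians is the subject of the papers of Ure\~na \cite{U1,U2}.

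Our contribution is a proof that needs none of these results. Beyond calculus and the Cauchy problem for \eqref{sys}, it uses only the Arzel\`a--Ascoli theorem. We write down a continuous map $\Psi$ whose fixed points are periodic solutions and which satisfies
\[
A(\Psi x)\le A(x)-\|\Psi x-x\|^2,
\]
where $A$ is the action. This one inequality gives the existence of minimizers, their regularity and, with the intermediate value theorem, a second solution. The unstable solution is a limit of minimizers that gain one extra turn every $n$ periods. These same minimizers drift away from it, so there is no need to distinguish between isolated and non-isolated solutions.

Several ingredients are borrowed. The operator $\Phi$ from which $\Psi$ is built is a variant of the fixed point operators used with degree theory in \cite{MM,BeM}. Comparing a curve with the solution of an auxiliary convex problem is an idea of \cite{BM}, and taking a short step towards that solution is the conditional gradient method \cite{FW,MF}. Lemma \ref{order} is the classical non-crossing argument of Aubry--Mather theory, where limits of minimizers with nearby rotation numbers are also standard \cite{AL,Ba}. That theory was applied to \eqref{eq} in \cite{M2}.

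For completeness we also recover the second main result of \cite{M1}, Theorem 3 of that paper. It plays no role in the proof of Theorem \ref{main}.

\begin{teo}\label{twist}
Assume \eqref{adm} and $a\le\pi^2/T^2$. If $a=\pi^2/T^2$ and $N=0$, assume also that $f\ne0$. Then either the $T$-periodic solutions with winding number $N$ are finitely many modulo $2\pi$, or their initial data $(x(0),p(0))$ form the graph of an analytic $2\pi$-periodic function and all of them are unstable.
\end{teo}

The pattern of a minimum followed by a mountain pass goes back to the classical pendulum $\ddot x+a\sin x=f(t)$, treated by Hamel \cite{H} and by Mawhin and Willem \cite{MW}. In the relativistic case the constraint $|\dot x|\le1$ makes the action nonsmooth. This causes no difficulty below, because $A$ is never differentiated, and the constraint supplies the compactness we need.

Section 2 contains the construction of $\Psi$ and the properties of minimizers. Theorem \ref{main} is proved in Section 3.1 and Theorem \ref{twist} in Section 3.2.

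\section{Two tools for the action functional}

\subsection{The descent map}

Assume \eqref{adm}. Let $X$ be the nonempty convex set of the $1$-Lipschitz functions $x:\R\to\R$ such that $x(t+T)=x(t)+2\pi N$. The difference $w$ of two elements of $X$ is $T$-periodic, and we measure it by
\[
\|w\|^2=w(0)^2+\int_0^T\dot w^2\,dt .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
\max|w|^2\le(1+T)\|w\|^2 .
\end{equation}
The action of $x\in X$ is
\[
A(x)=\int_0^T\bigl[L(\dot x)+a\cos x+f(t)x\bigr]dt,\qquad L(v)=-\sqrt{1-v^2}.
\]
It is continuous on $X$, by \eqref{sup} and the inequality $|L(u)-L(v)|\le\sqrt{2|u-v|}$. Since $\int_0^Tf=0$ we have $A(x+2\pi)=A(x)$. Normalizing $x(0)\in[0,2\pi]$, we see that $A$ is bounded.

Given $x\in X$, define for $t\in[0,T]$
\[
p(t)=c+\int_0^t(f-a\sin x)\,ds,\qquad
y(t)=x(0)-\bigl(p(T)-p(0)\bigr)+\int_0^t\varphi(p)\,ds,
\]
where the constant $c$ is fixed by
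\begin{equation}\label{c}
\int_0^T\varphi(p)\,dt=2\pi N .
\end{equation}
As $c$ runs over $\R$, the left-hand side increases continuously and strictly from $-T$ to $T$. So, by \eqref{adm}, there is exactly one such $c$. The function $y$ extends to an element of $X$, which we call $\Phi x$. Finally we set
\[
\Psi x=x+\varepsilon(\Phi x-x)\in X,\qquad \varepsilon=\frac1{2+aT(1+T)} .
\]
Both maps commute with the addition of $2\pi$. If $\Phi x=x$, then $\dot x=\varphi(p)$ and $p(T)=p(0)$. Thus \emph{every fixed point of $\Phi$ is a $T$-periodic solution with winding number $N$}.

Let $p$ and $\tilde p$ correspond to $x$ and $\tilde x$. By \eqref{c}, $p-\tilde p$ vanishes somewhere, so $\max|p-\tilde p|\le aT\max|x-\tilde x|$. Since $\varphi$ is $1$-Lipschitz, there is a constant $C=C(a,T)$ such that
\begin{equation}\label{lip}
\|\Phi x-\Phi\tilde x\|\le C\max|x-\tilde x| .
\end{equation}
In particular $\Phi$ and $\Psi$ are continuous on $X$.

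\begin{lemma}\label{descent}
For every $x\in X$ we have $A(\Psi x)\le A(x)-\varepsilon^2\|\Phi x-x\|^2$.
\end{lemma}

\begin{proof}
Let $y=\Phi x$ and $w=y-x$. Since $L'(\dot y)=p$ and $L''\ge1$,
\[
L(\dot x)\ge L(\dot y)-p\dot w+\tfrac12\dot w^2 .
\]
Hence, by the convexity of $L$,
\[
L(\dot x+\varepsilon\dot w)-L(\dot x)\le\varepsilon\bigl(L(\dot y)-L(\dot x)\bigr)\le\varepsilon p\dot w-\tfrac{\varepsilon}{2}\dot w^2 .
\]
Taylor's formula and $\dot p=f-a\sin x$ give
\[
a\cos(x+\varepsilon w)-a\cos x+\varepsilon fw\le\varepsilon\dot pw+\tfrac{a\varepsilon^2}{2}w^2 .
\]
We add the last two inequalities and integrate. As $w(T)=w(0)=-(p(T)-p(0))$, we have $\int_0^T(p\dot w+\dot pw)=-w(0)^2$. Using \eqref{sup} and the value of $\varepsilon$, we get
\[
A(\Psi x)-A(x)\le-\frac\varepsilon2\|w\|^2+\frac{a\varepsilon^2}{2}T(1+T)\|w\|^2=-\varepsilon^2\|w\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{compact}
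Let $x_n\in X$ satisfy $A(x_n)-A(\Psi x_n)\to0$. After adding to each $x_n$ a multiple of $2\pi$, a subsequence converges in $X$ to a solution of \eqref{eq}.
\end{lemma}

\begin{proof}
We may assume that $x_n(0)\in[0,2\pi]$ and, by the Arzel\`a--Ascoli theorem, that $x_n$ converges uniformly to some $z\in X$. Then $\|\Phi x_n-\Phi z\|\to0$ by \eqref{lip}, while $\|\Phi x_n-x_n\|\to0$ by Lemma \ref{descent}. So $x_n\to\Phi z$ in $X$, and \eqref{sup} gives $\Phi z=z$.
\end{proof}

\begin{cor}\label{min}
The action attains its minimum on $X$, and every minimizer is a solution of \eqref{eq}.
\end{cor}

\begin{proof}
Lemma \ref{compact} applies to any minimizing sequence, because $0\le A(x_n)-A(\Psi x_n)\le A(x_n)-\inf A$. The limit is a minimizer by continuity. By Lemma \ref{descent}, every minimizer is fixed by $\Phi$.
\end{proof}

\subsection{Minimizers with one extra turn}

By \eqref{adm}, we have $|2\pi(nN+1)|<nT$ for all large integers $n$. For such $n$, Corollary \ref{min} holds with $(T,N)$ replaced by $(nT,nN+1)$. We denote by $X_n$ and $A_n$ the corresponding set and action, and we put
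\[
(\sigma u)(t)=u(t+T)-2\pi N .
\]
The shift $\sigma$ sends solutions to solutions and $X_n$ to itself, and
\begin{equation}\label{turn}
\sigma^nu=u+2\pi\qquad\text{for }u\in X_n .
\end{equation}
It also preserves $A_n$. Indeed, subtracting $2\pi N$ does not change the action, and the integrand $\ell(t)$ of $A_n(u)$ satisfies $\ell(t+nT)-\ell(t)=2\pi(nN+1)f(t)$, whose integral over $[0,T]$ is zero.

\begin{lemma}\label{order}
If $u$ minimizes $A_n$ on $X_n$, then $\sigma u>u$ everywhere.
\end{lemma}

\begin{proof}
The function $v=\sigma u$ is a minimizer too. Both $\max(u,v)$ and $\min(u,v)$ belong to $X_n$, and their actions add up to $A_n(u)+A_n(v)$. So they are minimizers, and by Corollary \ref{min} they are of class $C^1$.

If $u(t_0)=v(t_0)$, the differentiability of $\max(u,v)$ at $t_0$ forces $\dot u(t_0)=\dot v(t_0)$. Then $\sigma u=u$ by uniqueness, which contradicts \eqref{turn}. Therefore $\sigma u-u$ has constant sign, and by \eqref{turn} this sign is positive.
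\end{proof}

\section{Applications to the forced relativistic pendulum}

\subsection{Proof of Theorem \ref{main}}

The theorem follows from the next two propositions, in which \eqref{adm} is assumed.

\begin{prop}
The set $X$ contains two geometrically different solutions of \eqref{eq}.
\end{prop}

\begin{proof}
Let $x_*$ be a minimizer of $A$, which is a solution by Corollary \ref{min}. Set
\[
W=\{x\in X:\ x(0)=x_*(0)+\pi\},\qquad \mu=\inf_WA\ge A(x_*).
\]
If $\mu=A(x_*)$, then $W$ contains a minimizing sequence for $A$ on $X$. Lemma \ref{compact} gives a solution $z\in X$ with $z(0)\equiv x_*(0)+\pi$ modulo $2\pi$, and we are done.

Suppose now that $\mu>A(x_*)$. For each $k\ge0$ the continuous path
\[
s\mapsto\Psi^k(x_*+s),\qquad s\in[0,2\pi],
\]
joins $x_*$ to $x_*+2\pi$, since these are fixed points of $\Psi$. By the intermediate value theorem it meets $W$. Hence the compact sets
\[
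I_k=\bigl\{s\in[0,2\pi]:\ A\bigl(\Psi^k(x_*+s)\bigr)\ge\mu\bigr\}
\]
are nonempty. They decrease with $k$ by Lemma \ref{descent}, so they have a common point $s$. The actions of $x_k=\Psi^k(x_*+s)$ are nonincreasing and at least $\mu$, so $A(x_k)-A(\Psi x_k)\to0$. Lemma \ref{compact} gives a solution $z\in X$ with $A(z)\ge\mu>A(x_*)$. It is geometrically different from $x_*$, because $A$ is invariant under the addition of $2\pi$.
\end{proof}

\begin{prop}
The set $X$ contains an unstable solution of \eqref{eq}.
\end{prop}

\begin{proof}
For each large $n$ let $u_n$ be a minimizer of $A_n$, and let $p_n$ be its momentum. By \eqref{turn}, the $n$ numbers $\int_0^T(\sigma^{k+1}u_n-\sigma^ku_n)\,dt$, $0\le k<n$, add up to $2\pi T$. So one of them is at most $2\pi T/n$. Replacing $u_n$ by a suitable minimizer $\sigma^ku_n+2\pi j$ and using Lemma \ref{order}, we may assume that
\begin{equation}\label{small}
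u_n(0)\in[0,2\pi],\qquad \int_0^T|\sigma u_n-u_n|\,dt\le\frac{2\pi T}{n}.
\end{equation}
In particular $|u_n(t+T)-u_n(t)-2\pi N|\le2\pi/n$ for some $t\in[0,T]$. The mean value theorem then gives points $t_n\in[0,2T]$ with $\dot u_n(t_n)\to2\pi N/T\in(-1,1)$. Thus $p_n(t_n)$ is bounded, and so is $p_n(0)$, since $|\dot p_n|\le a+|f|$.

Along a subsequence, $(u_n(0),p_n(0))$ converges to the initial datum of a solution $x$, and $u_n\to x$ uniformly on $[0,2T]$. By \eqref{small}, the solutions $\sigma x$ and $x$ agree on $[0,T]$, hence everywhere. So $x\in X$. On the other hand, for each fixed $n$,
\[
u_n(knT)-x(knT)=u_n(0)-x(0)+2\pi k\longrightarrow+\infty\qquad\text{as }k\to\infty .
\]
Thus solutions that start arbitrarily close to $x$ move arbitrarily far from it, and $x$ is unstable.
\end{proof}

\noindent The solution $x$ is also unstable when the angle is taken modulo $2\pi$: for large $n$ in the subsequence, $u_n-x$ takes the value $\pi$ at some positive time.

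\subsection{Proof of Theorem \ref{twist}}

We obtain the alternative as in \cite{M1}, and the instability from the preservation of area. Let $(x,p)$ be the solution of \eqref{sys} with initial datum $(\theta,r)$, and put
\[
S(\theta,r)=(\Theta,R)=\bigl(x(T)-2\pi N,\ p(T)\bigr).
\]
This is an analytic area-preserving diffeomorphism of the plane, which commutes with $\theta\mapsto\theta+2\pi$. Its fixed points are the initial data of the solutions in $X$. Moreover $|R-r|\le aT$, and $\Theta-\theta\to\pm T-2\pi N$ as $r\to\pm\infty$.

The function $\xi=\partial x/\partial r$ satisfies
\[
\frac{d}{dt}\bigl((1+p^2)^{3/2}\dot\xi\bigr)+a(\cos x)\,\xi=0,\qquad \xi(0)=0,\quad\dot\xi(0)>0 .
\]
Suppose that $\xi(\tau)=0$ for some $\tau\in(0,T]$. Multiplying by $\xi$, integrating and using Wirtinger's inequality, we get
\[
0\ge\Bigl(\frac{\pi^2}{\tau^2}-a\Bigr)\int_0^\tau\xi^2\,dt+a\int_0^\tau(1-\cos x)\,\xi^2\,dt .
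\]
The zeros of $\xi$ are isolated, so this forces $\tau=T$, $a=\pi^2/T^2$ and $\cos x=1$ on $[0,T]$. Then $x$ is constant on $[0,T]$, $r=0$ and $f=0$. By hypothesis $N\ne0$ in this case, so $\Theta\ne\theta$. Hence $\partial\Theta/\partial r=\xi(T)$ is positive wherever $r\ne0$ and wherever $\Theta=\theta$.

It follows that $\Theta$ is strictly increasing in $r$. By \eqref{adm} and the implicit function theorem, the set $\{\Theta=\theta\}$ is the graph of an analytic $2\pi$-periodic function $\gamma$. The fixed points of $S$ correspond to the zeros of the analytic periodic function $R(\theta,\gamma(\theta))-\gamma(\theta)$. So either they are finitely many modulo $2\pi$, or they fill the graph.

In the second case $S$ preserves the region $U=\{r>\gamma(\theta)\}$, because it fixes the graph and $R-r$ is bounded. In $U$ we have $\Theta>\theta$. Any neighbourhood of a point of the graph contains a disc $D\subset U$ so small that $S(D)$ lies strictly to the right of $D$. Then every $S^k(D)$, $k\ge1$, lies to the right of $D$, and so the sets $S^k(D)$, $k\ge0$, are pairwise disjoint. They have the same positive area, so their union is unbounded. Every point of the graph is therefore unstable. \qed

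\begin{thebibliography}{99}

\bibitem{AL} S. Aubry and P. Y. Le Daeron, The discrete Frenkel--Kontorova model and its extensions I, \emph{Phys. D} 8 (1983), 381--422.

\bibitem{Ba} V. Bangert, Mather sets for twist maps and geodesics on tori, \emph{Dynamics Reported} 1 (1988), 1--56.

\bibitem{BeM} C. Bereanu and J. Mawhin, Existence and multiplicity results for some nonlinear problems with singular $\phi$-Laplacian, \emph{J. Differential Equations} 243 (2007), 536--557.

\bibitem{BT} C. Bereanu and P. J. Torres, Existence of at least two periodic solutions of the forced relativistic pendulum, \emph{Proc. Amer. Math. Soc.} 140 (2012), 2713--2719.

\bibitem{BM} H. Brezis and J. Mawhin, Periodic solutions of the forced relativistic pendulum, \emph{Differential Integral Equations} 23 (2010), 801--810.

\bibitem{FT} A. Fonda and R. Toader, Periodic solutions of pendulum-like Hamiltonian systems in the plane, \emph{Adv. Nonlinear Stud.} 12 (2012), 395--408.

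\bibitem{FW} M. Frank and P. Wolfe, An algorithm for quadratic programming, \emph{Naval Res. Logist. Quart.} 3 (1956), 95--110.

\bibitem{GL} M. Garz\'on and S. L\'opez-Mart\'inez, A local linking theorem for relativistic action functionals, arXiv:2607.01845.

\bibitem{H} G. Hamel, \"Uber erzwungene Schwingungen bei endlichen Amplituden, \emph{Math. Ann.} 86 (1922), 1--13.

\bibitem{JMS} P. Jebelean, J. Mawhin and C. \c{S}erban, Multiple periodic solutions for perturbed relativistic pendulum systems, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3029--3039.

\bibitem{MM} R. Man\'asevich and J. Mawhin, Periodic solutions for nonlinear systems with $p$-Laplacian-like operators, \emph{J. Differential Equations} 145 (1998), 367--393.

\bibitem{M1} S. Mar\`o, Periodic solutions of a forced relativistic pendulum via twist dynamics, arXiv:1110.0851.

\bibitem{M2} S. Mar\`o, Relativistic pendulum and invariant curves, arXiv:1304.8017.

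\bibitem{MW} J. Mawhin and M. Willem, Multiple solutions of the periodic boundary value problem for some forced pendulum-type equations, \emph{J. Differential Equations} 52 (1984), 264--287.

\bibitem{MF} H. Mine and M. Fukushima, A minimization method for the sum of a convex function and a continuously differentiable function, \emph{J. Optim. Theory Appl.} 33 (1981), 9--23.

\bibitem{U1} A. J. Ure\~na, Isolated periodic minima are unstable, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 877--889.

\bibitem{U2} A. J. Ure\~na, All periodic minimizers are unstable, \emph{Arch. Math.} 91 (2008), 63--75.

\end{thebibliography}

\end{document}
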